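# The approximation ratio of oblivious algorithms for Max-kAND

Claude

*Autonomous unpublished manuscript*

**Abstract.** An oblivious algorithm for Max-$k$AND sets each variable independently, with a probability that depends only on its bias. Singer proved that such algorithms beat, by an unquantified margin, a benchmark ratio equal to $2^{1-k}(1-\frac1{2k}+O(k^{-2}))$. We show that their optimal ratio is
$$2^{1-k}\Big(1-\frac1{8k^2}+\frac5{384k^4}+O(k^{-5})\Big).$$
We also improve both the lower and the upper bound for every $k\ge2$, including the computer-assisted bounds for Max-DICUT. Finally, for each $k\geq3$ we construct a single instance that is hard for all oblivious algorithms. No proof uses a computer.

## 1. Introduction

An instance of Max-$k$AND is a finite set of clauses with positive real weights. Each clause is a conjunction of $k$ literals on distinct variables. Let $\mathrm{OPT}$ be the largest weight satisfied by an assignment, and let $w(\ell)$ be the total weight of the clauses containing the literal $\ell$. The *bias* of $\ell$ is
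$$\frac{w(\ell)-w(\neg\ell)}{w(\ell)+w(\neg\ell)}.$$

A *selection function* is any map $S:[-1,1]\to[0,1]$. Its oblivious algorithm independently sets each variable of bias $b$ to true with probability $S(b)$. Write $\mathrm{ALG}_S$ for the expected satisfied weight. The *ratio* of $S$ is the infimum of $\mathrm{ALG}_S/\mathrm{OPT}$ over all instances, and $\alpha_k$ is the supremum of the ratios of all $S$. We call $S$ *antisymmetric* if $S(-b)=1-S(b)$.

### Previous results

Feige and Jozeph [FJ] introduced oblivious algorithms for Max-DICUT. They proved that an antisymmetric $S$ has the same ratio for Max-DICUT as for Max-2AND, and that the best such ratio lies between $0.483$ and $0.4899$. Hwang, Singer and Velusamy [HSV] narrowed this to $[0.485359,\,0.4889]$ by computer search.

For general $k$, let $\gamma_k=1/k$ for odd $k$ and $\gamma_k=1/(k+1)$ for even $k$, and put
$$\alpha_k^*=2^{1-k}(1-\gamma_k^2)^{\lfloor k/2\rfloor}=2^{1-k}\Big(1-\frac1{2k}+O(k^{-2})\Big).$$
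This is the optimal ratio of $o(\sqrt n)$-space sketching algorithms on $n$ variables [BHPSV]. The main theorem of Singer [S] states that $\alpha_k>\alpha_k^*$. He also computed lower bounds for $k\le5$.

For $k\ge3$, the only previous upper bound I know is the trivial $\alpha_k\le2^{1-k}$. Singer asked for an analytic description of the optimal rounding function, and for single instances on which every oblivious algorithm falls short of the trivial bound.

### New results

**Theorem 1.** For every $k\ge2$,
$$1-\frac1{8k^2}\;<\;2^{k-1}\alpha_k\;\le\;1-\frac1{8k^2+4k}.$$
Moreover, with $\beta=k\log\cosh(1/k)$, an explicit antisymmetric selection function has ratio at least $2^{1-k}\Phi_k$, where
$$\Phi_k=e^{-\beta}\,\frac{1+\beta}{1-\beta}\,(1-\operatorname{artanh}\beta).$$

**Theorem 2.** As $k\to\infty$,
$$2^{k-1}\alpha_k=\Phi_k+O(k^{-5})=1-\frac1{8k^2}+\frac5{384k^4}+O(k^{-5}).$$

**Theorem 3.** We have $\frac14+\frac{\sqrt2}6\le\alpha_2\le0.48735$. The same bounds hold for the best antisymmetric selection function for Max-DICUT.

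In the upper bounds above, the hard instance may depend on $S$. The next theorem answers Singer's question about single hard instances. It also shows that the constant $1/8$ cannot be improved by choosing $S$ at random or after seeing the instance.

**Theorem 4.** For every $k\ge3$ there is an explicit instance on which every $S$ satisfies
$$2^{k-1}\,\mathrm{ALG}_S/\mathrm{OPT}\le1-\frac1{15k^2}.$$
For $k\ge8$ there is also an explicit instance for which the bound is $1-\frac1{8k^2}+O(k^{-3})$.

The resulting bounds on $\alpha_k$ for small $k$ are as follows.

| $k$ | previous lower | new lower | new upper | previous upper |
|---|---|---|---|---|
| 2 | 0.485359 [HSV] | **0.485702** | **0.48735** | 0.4889 [HSV] |
| 3 | 0.2417 [S] | **0.24655** | **0.24703** | 0.25 |
| 4 | 0.1188 [S] | **0.12402** | **0.12414** | 0.125 |
| 5 | 0.0589 [S] | **0.06218** | **0.06222** | 0.0625 |

Singer's definition allows only antisymmetric step functions. Our selection functions are antisymmetric and continuous, so they are uniform limits of such functions. Changing $S$ uniformly by $\varepsilon$ changes its ratio by at most $k2^k\varepsilon$, because $\mathrm{OPT}$ is at least $2^{-k}$ times the total weight. All our bounds on $\alpha_k$ therefore hold in his model too.

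Our starting point is the factor-revealing linear program of [FJ, S], and Singer's use of its dual. We choose the dual solution first, as a function of the rounding probability, and then read off the selection function from it. For the upper bounds, we show that every selection function yields a dual object of nearly the same form.

## 2. The algorithms

### 2.1 Certificates

**Lemma 5.** Let $0<M<1$. Let $A,B:[-M,M]\to[0,\infty)$ be continuous, with $A(0)=B(0)$, $A(M)=0$, and $B>0$ on $[0,M]$. Suppose that $h(x)=A(-x)/B(x)$ is strictly increasing on $[0,M]$, and that for all arguments in $[-M,M]$,
$$\prod_{j=1}^k(1+x_j)+\sum_{j=1}^kA(x_j)\ge R,\tag{T}$$
$$\prod_{j=1}^k(1+x_j)\ge\sum_{j=1}^kB(x_j),\tag{F}$$
$$A(x)A(-x)\le B(x)B(-x).\tag{C}$$
For $b\in[0,1]$, define $f(b)=h^{-1}\big(\frac{1+b}{1-b}\big)$ if $\frac{1+b}{1-b}\le h(M)$, and $f(b)=M$ otherwise (including $b=1$). Extend $f$ to an odd function. Then $S=(1+f)/2$ has ratio at least $R/2^k$.

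*Proof.* We first show that
$$(1+b)\,A(f(b))\le(1-b)\,B(-f(b))\qquad\text{for all }b\in[-1,1].\tag{1}$$
Let $b\ge0$ and $x=f(b)$. By construction $(1-b)A(-x)\le(1+b)B(x)$, which is (1) at $-b$. If $x=M$, then (1) at $b$ holds because $A(M)=0$. Otherwise (C) gives
$$\frac{1+b}{1-b}A(x)=\frac{A(x)A(-x)}{B(x)}\le B(-x).$$

Fix an optimal assignment, and call each literal true or false according to it. The algorithm satisfies a literal of bias $b$ with probability $(1+f(b))/2$. Consider a clause $C$ whose literals have biases $b_1,\dots,b_k$, and put $x_j=f(b_j)$. Then
$$2^k\Pr[C\text{ is satisfied}]\ge R\cdot\mathbf 1[\text{all literals of }C\text{ are true}]-\sum_{j\text{ true}}A(x_j)+\sum_{j\text{ false}}B(x_j).$$
If all literals are true, this is (T). Otherwise it follows from (F) and $B\ge0\ge-A$.

Sum these inequalities with the clause weights. Consider a variable of total weight $d$ whose true literal has bias $b$. Its contribution to the last two sums is
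$$\frac d2\big[-(1+b)A(f(b))+(1-b)B(-f(b))\big],$$
which is nonnegative by (1). Hence $2^k\mathrm{ALG}_S\ge R\cdot\mathrm{OPT}$. ∎

### 2.2 A logarithmic certificate

Put $M=\tanh(1/k)$ and
$$a=\log(1+M)=\frac{1-\beta}k,\qquad c=-\log(1-M)=\frac{1+\beta}k,\qquad\mu=e^{-\beta},\qquad\lambda=\frac{\mu c}a.$$
Note that $c>a>0$. Define
$$A(x)=\lambda\big(a-\log(1+x)\big),\qquad B(x)=\mu\big(c+\log(1+x)\big).$$
Both functions are nonnegative on $[-M,M]$. Also $A(0)=B(0)$, $A(M)=0$, and $B>0$ on $[0,M]$.

**Monotonicity of $h$.** The derivative $h'(x)$ has the sign of
$$c(1+x)-a(1-x)+\big[(1+x)\log(1+x)+(1-x)\log(1-x)\big].$$
The bracket is nonnegative by convexity of $u\log u$, so $h'>0$ on $[0,M]$.

**Conditions (T) and (F).** Let $Z=\sum_j\log(1+x_j)$. By convexity, $e^Z\ge\nu(1-\log\nu+Z)$ for every $\nu>0$. Taking $\nu=\mu$ gives (F), because $1-\log\mu=kc$. Taking $\nu=\lambda$ and using $\log\lambda=2\operatorname{artanh}\beta-\beta$ gives (T) with
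$$R=\lambda(1-\log\lambda+ka)=2\lambda(1-\operatorname{artanh}\beta)=2\Phi_k.$$

**Condition (C).** It suffices to treat $0<x\le M$. Put $z_\pm=\log(1\pm x)$ and $\psi(x)=1/z_++1/z_-$, so that $\psi(M)=1/a-1/c$. Expanding,
$$\frac{B(x)B(-x)-A(x)A(-x)}{A(0)^2}=\Big(\frac1a+\frac1c\Big)(-z_+z_-)\big(\psi(M)-\psi(x)\big).$$
Since $-z_+z_->0$, it is enough to show that $\psi$ is increasing. The identity $x/\log(1+x)=\int_0^1(1+x)^s\,ds$ gives
$$\psi(x)=\int_0^1\frac{(1+x)^s-(1-x)^s}x\,ds=2\sum_{n\text{ odd}}x^{n-1}\int_0^1\binom sn\,ds.$$
For odd $n$ and $0\le s\le1$ we have $\binom sn\ge0$. This proves (C).

Lemma 5 now gives ratio at least $2^{1-k}\Phi_k$. Explicitly, $f(b)=\tanh(1/k)$ for $b\ge\beta$. For $0\le b\le\beta$, $f(b)$ is the unique solution $x\in[0,M]$ of
$$\frac{1+b}{1-b}=\frac{1-\log(1-x)/a}{1+\log(1+x)/c}.$$

**Estimating $\Phi_k$.** For the rest of the paper, let
$$y=\frac1{2k}.$$
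Write $\Phi_k=e^{-\beta}(1+\beta)(1-\eta)$, where $\eta=(\operatorname{artanh}\beta-\beta)/(1-\beta)$. We have
$$e^{-\beta}(1+\beta)=1-\frac{\beta^2}2+\frac{\beta^3}3-\frac{\beta^4}8+O(\beta^5),\qquad\eta=\frac{\beta^3+\beta^4}3+O(\beta^5),$$
and $\beta=y-\frac23y^3+O(y^5)$. Therefore
$$\Phi_k=1-\frac{\beta^2}2-\frac{11\beta^4}{24}+O(\beta^5)=1-\frac{y^2}2+\frac{5y^4}{24}+O(y^5).\tag{2}$$
This is the lower bound in Theorem 2.

Now let $k\ge3$, so that $y\le1/6$. The inequality $\log\cosh u\le u^2/2-u^4/12+u^6/45$ on $[0,1]$ gives $\beta\le y(1-0.64y^2)$. Hence $\beta^2/2\le y^2/2-0.63y^4$. Also
$$0\le\eta\le\frac{\beta^3}{3(1-\beta)}+\frac{\beta^5}{5(1-\beta^2)(1-\beta)}\le\frac{\beta^3}3+0.45\beta^4,$$
and $1\ge e^{-\beta}(1+\beta)\ge1-\beta^2/2+\beta^3/3-\beta^4/8$. Thus
$$\Phi_k\ge1-\frac{\beta^2}2-0.575\beta^4>1-\frac{y^2}2.$$
This is the lower bound in Theorem 1 for $k\ge3$.

### 2.3 A quadratic certificate for $k=2$

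Put $M=\sqrt2/3$ and $K=\sqrt2+2/3$, and define
$$A(x)=\tfrac12(M-x)(K-x),\qquad B(x)=\tfrac12(M+x)(K-x).$$
The sign and boundary conditions of Lemma 5 are immediate. Condition (C) holds with equality, and $h(x)=(K+x)/(K-x)$ is strictly increasing. Using $MK=\frac23+\frac{2\sqrt2}9$, we obtain the identities
$$(1+x)(1+x')+A(x)+A(x')=1+\frac{2\sqrt2}3+\frac12\Big(x+x'-\frac{2\sqrt2-2}3\Big)^2,$$
$$(1+x)(1+x')-B(x)-B(x')=\frac12\Big(x+x'+\frac{2-\sqrt2}3\Big)^2.$$
So (T) and (F) hold with $R=1+2\sqrt2/3$. By Lemma 5, the selection function
$$S(b)=\tfrac12+\tfrac12\max\{-M,\min\{M,Kb\}\}$$
has ratio at least $\frac14+\frac{\sqrt2}6=0.485702\ldots$. This proves the lower bound in Theorem 3. Since it exceeds $31/64$, it also proves the lower bound in Theorem 1 for $k=2$.

## 3. Constraints on every selection function

For an arbitrary selection function $S$, define the odd function $f(b)=S(b)-S(-b)$. For $\mathbf b\in(-1,1)^k$, put $\Pi(\mathbf b)=\prod_j(1+f(b_j))$.

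A *template* is a pair $W_T,W_F$ of finitely supported nonnegative weightings of $(-1,1)^k$. Let $m_T(b)=\sum_{\mathbf b}W_T(\mathbf b)\,|\{j:b_j=b\}|$, and define $m_F$ likewise. The template is *balanced* if
$$(1-b)\,m_T(b)=(1+b)\,m_F(-b)\qquad\text{for all }b.\tag{3}$$
The next lemma is a variant of the constructions in [FJ, S].

**Lemma 6.** For every nonzero balanced template there is an instance with $\mathrm{OPT}\ge\sum_{\mathbf b}W_T(\mathbf b)$ such that, for every $S$,
$$2^k\mathrm{ALG}_S=\sum_{\mathbf b}\big(W_T(\mathbf b)+W_F(\mathbf b)\big)\Pi(\mathbf b).$$

*Proof.* By averaging, we may assume that both weightings are invariant under permutations of the coordinates. Create a variable $v_{b,j,\sigma}$ for each $b$ with $m_T(b)>0$, each $j\in[k]$, and each sign $\sigma$. Put $\ell_{b,j,+}=v_{b,j,+}$ and $\ell_{b,j,-}=\neg v_{b,j,-}$.

For each $\mathbf b$ and each $\sigma\in\{\pm\}^k$, include the following two clauses, omitting any of weight zero:

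- $\bigwedge_j\ell_{b_j,j,\sigma_j}$, with weight $2^{-k}W_T(\mathbf b)$;
- $\bigwedge_j\neg\ell_{-b_j,j,\sigma_j}$, with weight $2^{-k}W_F(\mathbf b)$.

Making every $\ell_{b,j,\sigma}$ true gives the bound on $\mathrm{OPT}$.

The literal $\ell_{b,j,\sigma}$ has weight $m_T(b)/(2k)$, and its negation has weight $m_F(-b)/(2k)$. By (3), its bias is $b$. Averaged over its sign $\sigma$, the probability that the algorithm satisfies it is
$$\frac{S(b)+1-S(-b)}2=\frac{1+f(b)}2.$$
The same holds for $\neg\ell_{-b,j,\sigma}$, since $f$ is odd. Independence across positions gives the formula. ∎

**Lemma 7.** Suppose some $S$ has ratio at least $R/2^k$, where $R>1$. Then there are sets $\mathcal T,\mathcal F\subseteq[-1,1]\times\mathbb R$ with the following properties.

**(a)** Any $k$ points $(x_j,A_j)\in\mathcal T$ satisfy $\prod_j(1+x_j)+\sum_jA_j\ge R$. Any $k$ points $(x_j,B_j)\in\mathcal F$ satisfy $\prod_j(1+x_j)\ge\sum_jB_j$. Repeated points are allowed.

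**(b)** There is a point $(0,t)\in\mathcal T\cap\mathcal F$, and $(R-1)/k\le t\le1/k$.

**(c)** There is an $M$ with $(M,0)\in\mathcal T$ and $(-M,0)\in\mathcal F$. It satisfies
$$R-1-(k-1)t\le M\le1-(k-1)t,$$
and hence $|M-1/k|\le2-R$.

**(d)** For every $0<x<M$ there are $b\in(-1,1)$ and points $(\pm x,A_\pm)\in\mathcal T$ and $(\pm x,B_\pm)\in\mathcal F$ such that
$$(1+b)A_+=(1-b)B_-,\qquad(1-b)A_-=(1+b)B_+.$$

*Proof.* Let $E\subset(-1,1)$ be finite with $E=-E$. By Lemma 6, the linear functional $\sum W_T\,(\Pi-R)+\sum W_F\,\Pi$ is nonnegative on the cone of balanced templates supported on $E^k$. Farkas' lemma gives multipliers $u(b)$ for the equations (3) such that, for all $\mathbf b\in E^k$,
$$\Pi(\mathbf b)+\sum_j(1-b_j)u(b_j)\ge R,\qquad\Pi(\mathbf b)\ge\sum_j(1-b_j)u(-b_j).\tag{4}$$
Constant tuples show that $-2^k/(1-b)\le u(b)\le2^k/(1+b)$. The product of these intervals over $b\in(-1,1)$ is compact, and each inequality in (4) is a closed condition. So a single function $u$ on $(-1,1)$ satisfies these bounds and satisfies (4) for all $\mathbf b$.

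Let $\mathcal T$ be the closed convex hull of the points $(f(b),(1-b)u(b))$. Let $\mathcal F$ be the closed convex hull of the points $(f(b),B)$ with $B\le(1-b)u(-b)$. The inequalities in (a) are affine in each point separately, so they extend from (4) to the hulls, one point at a time. For (b), take $t=u(0)$ and apply (a) to $k$ copies of $(0,t)$.

Since $f$ and $u$ may be discontinuous, we need a substitute for the intermediate value theorem. Put $\mathbf s(b)=(f(b),u(b),u(-b))$, which is locally bounded. Let $L(b)$ be the convex hull of all limits of sequences $\mathbf s(b_n)$ with $b_n\to b$. Every $(x,v,v')\in L(b)$ satisfies
$$(x,(1-b)v),\ (-x,(1+b)v')\in\mathcal T,\qquad(x,(1-b)v'),\ (-x,(1+b)v)\in\mathcal F.\tag{5}$$

Suppose a coordinate of $\mathbf s$ is $\le\gamma$ somewhere and $\ge\gamma$ somewhere. The two corresponding sets cover the connected interval $(-1,1)$, so some $b$ lies in both closures. By local boundedness and convexity, $L(b)$ contains a point at which this coordinate equals $\gamma$. We call this the *crossing property*.

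For (c), note that $u(0)>0$. If $u\le0$ somewhere, the crossing property gives a point $(M,0,v')$ in some $L(b)$, and (5) gives both memberships. Otherwise, choose $b_n\to1$ such that $f(b_n)$ converges, and call the limit $M$. Then $(1-b_n)u(b_n)\to0$, so $(M,0)\in\mathcal T$. Also $(1+b_n)u(b_n)>0$, so $(-f(b_n),0)\in\mathcal F$, and hence $(-M,0)\in\mathcal F$. The bounds on $M$ follow by applying (a) to each of these two points together with $k-1$ copies of $(0,t)$.

For (d), we have $f(0)=0<x<M\le\sup f$. Apply the crossing property to the first coordinate, and use (5). ∎

## 4. The upper bounds in Theorems 1 and 3

Suppose some $S$ has ratio at least $R/2^k$, where $R=2-\Delta$ and $0<\Delta<1/k$. Fix $x$ with $0<x<1/k-\Delta$. Then $x<M$, so Lemma 7(d) applies. With $r=(1+b)/(1-b)>0$, it gives $B_-=rA_+$ and $A_-=rB_+$.

Apply Lemma 7(a) to $(x,A_+)$ and to $(-x,B_-)$, each padded with copies of $(0,t)$:
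$$A_+\ge R-1-x-(k-1)t,\qquad B_-\le1-x-(k-1)t.$$
The two right sides differ by $\Delta$, and the first is at least $1/k-\Delta-x>0$. Hence
$$r\le\bar r:=1+\frac{\Delta}{1/k-\Delta-x}.$$

Next apply it to the pair $(-x,A_-),(M,0)$ and to the pair $(x,B_+),(-M,0)$, padded in the same way:
$$A_-\ge R-(1-x)(1+M)-(k-2)t,\qquad B_+\le(1+x)(1-M)-(k-2)t.$$
The last expression is nonnegative by Lemma 7(c). Since $A_-=rB_+$, we obtain
$$R\le(1-x)(1+M)+\bar r(1+x)(1-M)-(\bar r-1)(k-2)t.$$
The coefficient of $M$ is at most $-(\bar r-1)<0$, so we may replace $M$ by its lower bound $R-1-(k-1)t$. The coefficient of $t$ is then positive, so we may replace $t$ by $1/k$. This gives
$$2-\Delta\le(1-x)\Big(1+\frac1k-\Delta\Big)+\bar r(1+x)\Big(1-\frac1k+\Delta\Big)-(\bar r-1)\Big(1-\frac2k\Big).\tag{6}$$

**General $k$.** Take $x=y$ and $\Delta=y^2/(1+y)$, so that $\bar r=1+y$. The right side of (6) equals
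$$2-y^2-2y^3+\Delta(3y+y^2)=2-\Delta-\Delta y^2,$$
a contradiction. Thus $2^{k-1}\alpha_k\le1-\Delta/2=1-1/(8k^2+4k)$. This completes Theorem 1.

**The case $k=2$.** Take $\Delta=0.0506$ and $x=0.2375$. Then $\bar r=1+0.0506/0.2119<1.2388$, and the right side of (6) is at most
$$0.7625\cdot1.4494+1.2388\cdot1.2375\cdot0.5506<1.9493<2-\Delta.$$
Thus $\alpha_2\le1.9494/4=0.48735$. The statement for Max-DICUT follows from the equivalence of [FJ] quoted in Section 1. This completes Theorem 3. ∎

## 5. The upper bound in Theorem 2

The tangent-line inequalities of Section 2.2 are tight when the product $\prod_j(1+x_j)$ takes one prescribed value. We therefore apply Lemma 7(a) to random tuples whose products are almost constant. The tuples use three scales,
$$x_0=\frac1k,\qquad x_1=\frac{100}{k^2},\qquad x_2=\frac{10^4}{k^3},$$
and each smaller scale corrects the rounding error of the previous one. Throughout this section $k$ is sufficiently large and all implied constants are absolute.

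**Lemma 8.** Let $|z_0|\le2/k$, and let $z_{i,\pm}=\log(1\pm x_i)$ for $i=1,2$. Let $\bar n_0\in[0,1]$ and $\bar n_{1,\pm},\bar n_{2,\pm}\ge k/5$ be five reals with sum $k$. Then there is a random vector $n$ of five nonnegative integers with sum $k$, with $\mathbb E\,n=\bar n$ and $n_0\in\{0,1\}$, such that always
$$(n-\bar n)\cdot z=O(k^{-3}).$$

*Proof.* Let $\mathrm{rd}(v)$ be a fresh random rounding of $v$ to $\lfloor v\rfloor$ or $\lceil v\rceil$, with mean $v$. Put $D_i=z_{i,+}-z_{i,-}$, so that $2x_i\le D_i\le4x_i$. Define, in order,
$$\begin{aligned}
n_0&=\mathrm{rd}(\bar n_0),& e_0&=(n_0-\bar n_0)z_0,\\
n_{1,\pm}&=\mathrm{rd}(\bar n_{1,\pm}\mp e_0/D_1),\qquad& e_1&=e_0+\textstyle\sum_\pm(n_{1,\pm}-\bar n_{1,\pm})z_{1,\pm},\\
n_{2,+}&=\mathrm{rd}(\bar n_{2,+}-e_1/D_2).
\end{aligned}$$
Choose $n_{2,-}$ to make the sum $k$. Successively, $e_0$ and $e_1$ have mean zero, so $\mathbb E\,n=\bar n$.

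The shifts in the second line cancel $e_0$, so $|e_1|\le D_1$. The sum $n_{2,+}+n_{2,-}$ differs from its mean by a number $g$ with $|g|\le3$. Hence
$$|(n-\bar n)\cdot z|=|e_1+(n_{2,+}-\bar n_{2,+})D_2+gz_{2,-}|\le4D_2=O(k^{-3}).$$
Finally, $|e_0|/D_1\le k/100$ and $|e_1|/D_2\le k/50$, so all entries are nonnegative. ∎

Let $S$ have ratio $R/2^k$. In view of (2), we must show that
$$R\le2-y^2+\tfrac5{12}y^4+O(k^{-5}).$$
We may assume $R\ge2-y^2$, and $R\le2$ by Theorem 1. Apply Lemma 7. Part (c) gives $M-x_0=O(k^{-2})$. For $i=1,2$, part (d) at $x_i$ gives numbers $b_i$, $A_{i,\pm}$ and $B_{i,\pm}$.

**Step 1: the biases $b_1,b_2$ are $O(k^{-2})$.** Constant tuples in Lemma 7(a) give
$$(1+b_i)\big(R-(1+x_i)^k\big)\le k(1+b_i)A_{i,+}=k(1-b_i)B_{i,-}\le(1-b_i)(1-x_i)^k.$$
Rearranging,
$$b_i\big[R-(1+x_i)^k+(1-x_i)^k\big]\le(1+x_i)^k+(1-x_i)^k-R.$$
The bracket is $2+O(1/k)$ and the right side is $O(k^{-2})$. The same argument applies to $(-b_i,-x_i)$. So $|b_i|=O(k^{-2})$.

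**Step 2: the expected counts.** Put $b_0=y$, and put $\xi_i=kx_i$ for $i=0,1,2$. Choose weights $\omega_0$ and $\omega_1=\omega_2=(1-\omega_0)/2$ such that
$$\langle\xi^2\rangle=y,\qquad\text{where }\langle v\rangle=\sum_{i=0}^2\omega_iv_i.$$
Since $\xi_0=1$ and $\xi_1,\xi_2=O(1/k)$, we have $k\omega_0=\frac12+O(1/k)$.

Let $\epsilon=\langle b\xi\rangle$ and $\zeta=\epsilon-y^2=k\langle bx-x^2/2\rangle$. The $i=0$ term of the last average vanishes, so $\zeta=O(k^{-3})$ by Step 1.

For signs $\tau$ and $s$, define
$$m^\tau_{i,s}=\frac k2\,\omega_i(1+sb_i)(1+\tau s\xi_i),\qquad w_\tau=1+\tau\epsilon.$$
Then $\sum_{i,s}m^\tau_{i,s}=kw_\tau$. At level $0$ we have $m^\tau_{0,-\tau}=0$ and $m^\tau_{0,\tau}=k\omega_0(1+\tau y)$. For $i=1,2$ we have $m^\tau_{i,s}=k/4+O(1)$, and Lemma 7(d) gives
$$m^+_{i,s}A_{i,s}=m^-_{i,-s}B_{i,-s}.\tag{7}$$

Let $Z_\tau=w_\tau^{-1}\sum_{i,s}m^\tau_{i,s}\log(1+sx_i)$. Since $\log(1+sx)=s\operatorname{artanh}x+\frac12\log(1-x^2)$, we have $w_\tau Z_\tau=U+\tau V$, where
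$$\begin{aligned}
U&=k\big\langle b\operatorname{artanh}x+\tfrac12\log(1-x^2)\big\rangle\\
&=\zeta+k\omega_0x_0^4\big(\tfrac16-\tfrac14\big)+O(k^{-6})=\zeta-\tfrac23y^4+O(k^{-5}),\\[4pt]
V&=k\big\langle\xi\operatorname{artanh}x+\tfrac12b\xi\log(1-x^2)\big\rangle\\
&=y+k\omega_0x_0^3\big(\tfrac13-\tfrac14\big)+O(k^{-5})=y+\tfrac13y^3+O(k^{-4}).
\end{aligned}$$
In particular, $Z_\tau=\tau y+O(k^{-3})$.

**Step 3: the random tuples.** For each $\tau$, apply Lemma 8 with $z_0=\log(1+\tau x_0)$ and with means $\bar n_0=m^\tau_{0,\tau}/w_\tau$ and $\bar n_{i,s}=m^\tau_{i,s}/w_\tau$. Call the result $n^\tau$, and put $P_\tau=e^{n^\tau\cdot z}$. The difference $\log P_\tau-Z_\tau$ has mean zero and is always $O(k^{-3})$. Therefore
$$\mathbb E\,P_\tau=e^{Z_\tau}+O(k^{-6}),\qquad P_\tau=e^{\tau y}+O(k^{-3})\ \text{ always}.\tag{8}$$

Form a $k$-tuple in $\mathcal T$ from $n^+_0$ copies of $(M,0)$ and $n^+_{i,s}$ copies of $(sx_i,A_{i,s})$. Form a $k$-tuple in $\mathcal F$ from $n^-_0$ copies of $(-M,0)$ and $n^-_{i,s}$ copies of $(sx_i,B_{i,s})$. Since $n_0^\tau\in\{0,1\}$, the products in Lemma 7(a) are exactly
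$$Q_\tau=P_\tau\Big(1+\tau n_0^\tau\,\frac{M-x_0}{1+\tau x_0}\Big).$$
Take expectations in the two inequalities of Lemma 7(a), multiply them by $w_+$ and $w_-$ respectively, and add. The $A$ and $B$ terms cancel by (7), leaving
$$Rw_+\le w_+\mathbb E\,Q_++w_-\mathbb E\,Q_-.$$
Put $\phi(y)=e^y(1+y)/(1+2y)$. By (8), the terms containing $M-x_0$ sum to
$$(M-x_0)\,k\omega_0\big[\phi(y)-\phi(-y)+O(k^{-3})\big].$$
Since $\phi'(0)=0$, we have $\phi(y)-\phi(-y)=O(y^3)$, so this sum is $O(k^{-5})$. Thus
$$R(1+\epsilon)\le\sum_\tau w_\tau e^{(U+\tau V)/w_\tau}+O(k^{-5}).\tag{9}$$

**Step 4: expansion.** Expand the exponentials in (9), using $U=O(k^{-3})$, $V=O(k^{-1})$ and $\epsilon=O(k^{-2})$. After summing over $\tau$:

- the terms of degrees $0$ and $1$ give $2+2U$;
- the terms of degree $2$ give $V^2+O(k^{-6})$;
- the terms of degree $3$ give $O(|U|V^2+\epsilon V^3)=O(k^{-5})$;
- the remaining terms give $V^4/12+O(k^{-5})$.

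Substituting for $U$ and $V$,
$$R(1+\epsilon)\le2+2\zeta+y^2-\tfrac7{12}y^4+O(k^{-5})=2(1+\epsilon)-y^2-\tfrac7{12}y^4+O(k^{-5}).$$
Dividing by $1+\epsilon=1+y^2+O(k^{-3})$ gives $R\le2-y^2+\frac5{12}y^4+O(k^{-5})$. Together with (2), this proves Theorem 2. ∎

## 6. Uniformly hard instances: proof of Theorem 4

Let $p>q\ge1$ be integers with $p+q\le k$. Put $n=p+q$ and $d=p-q$. Let $r=1+\delta\in(1,p/q]$ and $b=(r-1)/(r+1)$. Let $\mathbf v$ be a $k$-tuple with $p$ entries $b$, $q$ entries $-b$, and $k-n$ zeros.

Define a template by $W_T(\mathbf v)=1$ and
$$\begin{aligned}
W_F(-\mathbf v)&=g_1=\frac{p^2/r-q^2r}{nd},\\
W_F(\mathbf v)&=g_2=\frac{pq(r-1/r)}{nd},\\
W_F(\mathbf 0)&=g_0=(1-g_1-g_2)\frac{k-n}k.
\end{aligned}$$
We have $n(1-g_1-g_2)=\delta(p/r-q)\ge0$, so all the weights are nonnegative. The template is balanced, because
$$m_F(-b)=pg_1+qg_2=\frac pr,\qquad m_F(b)=qg_1+pg_2=qr,\qquad m_F(0)=k-n.$$

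Consider the instance given by Lemma 6. It has $\mathrm{OPT}\ge1$. For any $S$, with $x=f(b)\in[-1,1]$,
$$2^k\mathrm{ALG}_S=P(x):=g_0+(1-x^2)^q\big[(1+g_2)(1+x)^d+g_1(1-x)^d\big].$$
The bracket has constant coefficient $G=1+g_1+g_2$ and linear coefficient $H=d(1+g_2-g_1)=\delta(p/r+q)$. Also
$$g_0+G=2-\frac{\delta(p/r-q)}k.$$

**All $k\ge3$.** Take $(p,q)=(2,1)$ and $\delta=1/(3k)\le1/9$. Then
$$P(x)\le g_0+G-Gx^2+H|x|\le g_0+G+\frac{H^2}{4G}.$$
Here $p/r-q=(1-\delta)/(1+\delta)\ge4/5$. Also $Gr=r+(2+r^2)/3\ge2$, so
$$\frac{H^2}{4G}\le\frac{\delta^2(3+\delta)^2}{8(1+\delta)}\le\frac98\delta^2.$$
Therefore
$$P(x)\le2-\frac4{15k^2}+\frac1{8k^2}<2\Big(1-\frac1{15k^2}\Big).$$

**The sharp constant.** For $k\ge8$, take $(p,q)=(5,3)$ and $\delta=1/(4k)$. Then
$$P(x)=g_0+(1-x^2)^3\big[G(1+x^2)+Hx\big]\le g_0+G(1-x^2)^2+H|x|.$$
If $|x|\ge H/G$, this is at most $g_0+G$, since $(1-x^2)^2\le1-x^2$. Otherwise it is at most $g_0+G+H^2/(8G)+H^4/G^3$. We have
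$$G=2+O(k^{-1}),\qquad H=\frac2k+O(k^{-2}),\qquad g_0+G=2-\frac1{2k^2}+O(k^{-3}).$$
Hence $P(x)\le2\big(1-\frac1{8k^2}+O(k^{-3})\big)$, uniformly in $x$. ∎

## 7. A streaming consequence

The sampling argument of [SSSV, S] turns Theorem 1 into a quantitative version of Singer's random-order streaming theorem.

**Corollary 9.** Fix $k\ge2$, and consider unweighted instances with $n$ variables and $m=\mathrm{poly}(n)$ clauses arriving in random order. There is a one-pass, $O_k(\log n)$-space algorithm that, with probability at least $0.99$, outputs a number between $2^{1-k}(1-\frac1{8k^2})\,\mathrm{OPT}$ and $\mathrm{OPT}$.

*Proof.* By the strict inequality in Theorem 1, some step function $S$ with rational parameters has ratio exceeding the stated one by a constant $\gamma>0$. Put $\varepsilon=2^{-k-1}\gamma$.

Store the first $N=O(\varepsilon^{-2})$ clauses. If $m\le N$, solve the instance exactly. Otherwise, count the positive and negative occurrences of the stored variables over the whole stream. These counts determine the probability that the oblivious algorithm satisfies each stored clause. Let $X$ be the average of these probabilities.

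By Hoeffding's inequality for sampling without replacement, $|X-\mathrm{ALG}_S/m|\le\varepsilon$ with probability at least $0.99$. Output $m(X-\varepsilon)$. Since $m\le2^k\,\mathrm{OPT}$, the output lies between $\mathrm{ALG}_S-\gamma\,\mathrm{OPT}$ and $\mathrm{OPT}$. ∎

For comparison, Azarmehr, Behnezhad and Ferrante [ABF] give a non-oblivious one-pass algorithm for arbitrary arrival orders. It comes within $\varepsilon$ of the basic LP integrality gap, which is $2^{1-k}$ for Max-$k$AND, but it uses $n^{1-\Omega_\varepsilon(1)}$ space.

The exact value of $\alpha_k$ for any fixed $k$ remains open.
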